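\documentclass[11pt]{amsart}
\usepackage{a4wide}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\OO}{\mathcal O}
\newcommand{\cA}{\mathcal A}
\newcommand{\db}{\overline{\partial}}
\newcommand{\ii}{\mathrm i}
\newcommand{\p}{\mathsf p}
\renewcommand{\phi}{\varphi}
\renewcommand{\epsilon}{\varepsilon}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\title{Domains with finite dimensional Dolbeault cohomology in Cousin groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
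We find the exact condition under which a given convex domain in a given Cousin group $\C^n/\Lambda$ has finite dimensional Dolbeault cohomology. We then determine all the pseudoconvex domains with this property and, when $\Lambda$ has rank $n+1$, all the open sets with this property. All of them satisfy the Hodge decomposition. For almost every $\Lambda$ of higher rank we classify the relatively compact examples with real analytic boundary, and we show that for $n\ge4$ finite dimensionality no longer implies the Hodge decomposition.
\end{abstract}

\maketitle

\section{Introduction}

Let $\Lambda\subset\C^n$ be a discrete subgroup of rank $n+m$. The quotient $X=\C^n/\Lambda$ is a Cousin group when it carries no non-constant holomorphic function. By work of Vogt \cite{v82,v83} and Kazama \cite{Ka}, its Dolbeault cohomology is finite dimensional exactly when $\Lambda$ satisfies a small divisor condition, called weak dispersiveness in \cite{OT}. Otiman and Toma \cite{OT} passed from $X$ to its convex domains $U$, that is, those with convex inverse image in $\C^n$. If $\Lambda$ is \emph{strongly} dispersive, they obtain $h^{p,q}(U)=\binom np\binom mq$, and hence the Hodge decomposition $b_l(U)=\sum_{p+q=l}h^{p,q}(U)$. If it is not, they construct one convex domain with infinite dimensional cohomology. Their theorem gives the Dolbeault cohomology of Oeljeklaus-Toma manifolds, and it is used in the same form for Endo-Pajitnov manifolds in \cite{OS}. Further results on the cohomology of the whole group $X$ are found in \cite{FRR,Wu}.

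We ask which open sets $U\subset X$ have finite dimensional Dolbeault cohomology, meaning that $h^{p,q}(U)<\infty$ for all $p,q\ge0$. Neither dispersiveness nor convexity is assumed.

We first treat the sets invariant under the maximal compact subgroup $K$ of $X$. They are the inverse images of the open sets $D\subset X/K=\R^{n-m}$, and they include the convex domains. We attach to $\Lambda$ a function $\beta$ on the unit sphere of $\R^{n-m}$, which measures the small divisors in each direction. A convex domain has finite dimensional cohomology if and only if $\beta$ is finite everywhere and vanishes at every linear form bounded below on $D$. Otherwise its cohomology is non-Hausdorff in all the degrees $1\le q\le m$, see Theorem~\ref{thm:convex}. The theorems of Vogt and of Otiman and Toma are the two extreme cases. For arbitrary $D$ the exact condition involves the homology of the sections of $D$ by half-spaces, see Theorem~\ref{main}.

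We then show that convexity or invariance is often forced. A pseudoconvex domain with finite dimensional cohomology is a convex domain in a Cousin group covering $X$, see Theorem~\ref{thm:psc}. If $m=1$, \emph{every} open set with finite dimensional cohomology is $K$-invariant, see Theorem~\ref{thm:rankone}. This applies to all non-compact Cousin surfaces. In both situations the question is completely answered, and finite dimensionality implies the Hodge decomposition.

For $m\ge2$ the picture changes. For almost every $\Lambda$, a relatively compact domain with real analytic boundary has finite dimensional cohomology if and only if at most $n-2$ principal curvatures are non-zero at each boundary point, see Theorem~\ref{thm:analytic}. If moreover $n\ge4$, there are domains with finite dimensional cohomology for which the Hodge decomposition fails, see Theorem~\ref{thm:counter}. We do not classify all open sets when $m\ge2$.

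The Fourier expansion and the contraction operator of Section~\ref{sec:inv} come from \cite{v83,OT}. Disproving solvability by testing an a priori inequality is H\"ormander's classical method. The homology of sublevel sets plays a similar role in the work of Treves \cite{Tr} and in the theory of the Witten Laplacian \cite{LNV}. Other sources are indicated where they are used.

\section{Preliminary facts on Cousin groups}\label{sec:prelim}

In this section we fix the notation, define the function $\beta$ and record two elementary lemmas. For the standard facts we refer to \cite{AK} and \cite[Section 2]{OT}.

Let $V=\C^n$, let $X=V/\Lambda$ be a Cousin group, and put $r=n-m$. In suitable coordinates $(z_1,\dots,z_n)=(z,w)\in\C^m\times\C^r$, a basis of $\Lambda$ is given by the columns of
\[
\begin{pmatrix}0&T\\ I_r&R\end{pmatrix},
\]
where $T$ is the period matrix of a compact complex torus and $R$ is a real $r\times 2m$ matrix. The real span of $\Lambda$ is $E=\C^m\times\R^r$, and $K=E/\Lambda$. The function $y=\operatorname{Im}w$ induces a map $\mu:X\to\R^r$, and $X\simeq K\times\R^r$ as a real Lie group. The Cousin condition means that $E\cap \ii E=\C^m\times\{0\}$ has dense image in $K$, or equivalently that
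\[
\delta(\sigma):=\min_{\tau\in\Z^{2m}}\|{}^t\sigma R-{}^t\tau\|>0\qquad\text{for all }\sigma\in\Z^r\setminus\{0\}.
\]
The group $\Lambda$ is \emph{strongly} (respectively \emph{weakly}) \emph{dispersive} if an estimate $\delta(\sigma)\ge C(a)a^{|\sigma|}$ with $C(a)>0$ holds for every (respectively some) $a\in(0,1)$.

We write $\tilde U$ for the full inverse image in $V$ of a set $U\subset X$. The convex domains of $X$ are the sets $\mu^{-1}(D)$ with $D$ open and convex. Since $H^q(U,\Omega^p)=\bigwedge^pV^*\otimes H^q(U,\OO)$, we may usually take $p=0$. Cohomology carries the topology induced by the $C^\infty$ topology on forms. We recall that in a complex of Fr\'echet spaces, a finite dimensional cohomology group is Hausdorff. When a real linear form $\theta$ is fixed, we write $Y_{<a}=Y\cap\{\theta<a\}$. Vectors of $\R^r$ are identified with linear forms by the scalar product.

\begin{definition}
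For a unit vector $\theta\in\R^r$ set
\[
\beta(\theta)=\limsup_{|\sigma|\to\infty,\ \sigma/|\sigma|\to\theta}\frac{-\log\delta(\sigma)}{2\pi|\sigma|}\in[0,\infty].
\]
Let $D\subset\R^r$ be open and non-empty. We call $\Lambda$ \emph{$D$-dispersive} if $\beta$ is finite everywhere and
\[
H_*(D,\,D\cap\{\theta<a\};\C)=0\qquad\text{for all $a\in\R$ and all $\theta$ with }\beta(\theta)>0.
\]
\end{definition}

The function $\beta$ is even. If $b>\beta(\theta)$, then $\delta(\sigma)\ge Ce^{-2\pi b|\sigma|}$ on a conic neighbourhood of $\theta$, for some $C>0$. By compactness of the sphere, $\Lambda$ is weakly dispersive if and only if $\beta$ is finite, and strongly dispersive if and only if $\beta=0$. So $D$-dispersiveness is weak dispersiveness for $D=\R^r$, and strong dispersiveness for bounded $D$. If $r=0$, all these conditions are void.

\begin{remark}\label{rem:example}
Let $\kappa$ be an irrational number whose continued fraction denominators satisfy $(\log q_{k+1})/q_k\to1$. Take $n=3$, $m=1$, $T=(1,\ii)$ and $R=\operatorname{diag}(\kappa,\sqrt2)$. Then $\delta(\sigma)\ge C/|\sigma_2|$ if $\sigma_2\ne0$. For $q_k\le q<q_{k+1}$ we have $\delta(q,0)\ge\delta(q_k,0)\asymp1/q_{k+1}$. Hence $\beta(\pm1,0)=1/(2\pi)$, and $\beta=0$ in all the other directions.
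\end{remark}

The first lemma is a cubical version of Whitney's forms.

\begin{lemma}\label{lem:whitney}
Let $P$ be a union of closed cubes of a cubical grid in $\R^N$. For a smooth form $\phi$ defined near $P$, let $I\phi$ be the cellular cochain $s\mapsto\int_s\phi$. There are linear operators $f\mapsto Wf$ on cellular cochains and $\phi\mapsto h_0\phi$ on forms, with values in the smooth forms on the interior of $P$, such that
\[
dWf=W(f\circ\partial),\qquad \phi-WI\phi=dh_0\phi+h_0d\phi,\qquad \int_sWf=f(s)
\]
for all cells $s$ contained in the interior. They commute with the translations of the grid. On each cube their values depend only on the restriction of the argument to that cube, continuously for the $C^\infty$ topology.
\end{lemma}

\begin{proof}
For $N=1$, let $\psi_k$ be the translates of a bump $1$-form of integral $1$, supported inside the edge from the $k$-th to the $(k+1)$-st vertex. Let $W$ send the cochain dual to this edge to $\psi_k$, and the cochain dual to the $k$-th vertex to $\int_{-\infty}^x(\psi_{k-1}-\psi_k)$. For a $1$-form $\phi$, let $h_0\phi$ be the primitive of $\phi-WI\phi$ which vanishes at all vertices. In general use $W^{\otimes N}$ and $\sum_j(WI)^{\otimes(j-1)}\otimes h_0\otimes\mathrm{id}^{\otimes(N-j)}$, with the usual signs.
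\end{proof}

\begin{lemma}\label{lem:test}
Let $(\cA,d)$ be an exact complex with seminorms $\p_0\le\p_1\le\p_2$, and let $M\ge1$. Suppose that
\[
\inf\{\p_i(\eta):d\eta=\omega\}\le M\p_{i+1}(\omega),\qquad i=0,1,
\]
for every closed $\omega$. If a linear form $\Phi$ satisfies $|\Phi|\le A_0\p_0$ and $|\Phi\circ d|\le A_1\p_0$, then for every $\omega$
\[
|\Phi(\omega)|\le M^2\big((A_0+A_1)\,\p_2(d\omega)+A_1\,\p_2(\omega)\big).
\]
\end{lemma}

\begin{proof}
Up to arbitrarily small errors in the bounds, we can solve $d\eta=d\omega$ with $\p_1(\eta)\le M\p_2(d\omega)$, and then $d\zeta=\omega-\eta$ with $\p_0(\zeta)\le M\p_1(\omega-\eta)$. Now use $\Phi(\omega)=\Phi(\eta)+\Phi(d\zeta)$.
\end{proof}

\section{Dolbeault cohomology of invariant and of convex domains}\label{sec:inv}

Let $D\subset\R^r$ be open and non-empty, and let $U=\mu^{-1}(D)$. Denote by $B$ the span of $d\overline z_1,\dots,d\overline z_m$. Substituting $\db y_j$ for $dy_j$, we view forms on $D$ as $(0,*)$-forms on $U$. The wedge product then defines maps
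\[
\Psi^{p,q}:\bigoplus_{i+j=q}{\textstyle\bigwedge^p}V^*\otimes H^i(D,\C)\otimes{\textstyle\bigwedge^j}B\longrightarrow H^q(U,\Omega^p).
\]

\begin{theorem}\label{main}
Let $X$ be any Cousin group and $U=\mu^{-1}(D)$. The maps $\Psi^{p,q}$ are injective, and the following are equivalent:
\begin{enumerate}
\item all $\Psi^{p,q}$ are bijective;
\item all $\Psi^{p,q}$ have finite dimensional cokernel;
\item all $H^q(U,\Omega^p)$ are Hausdorff;
\item $\Lambda$ is $D$-dispersive.
\end{enumerate}
\end{theorem}

The formal solution of the $\db$-equation used in \cite{v83,OT} divides each Fourier coefficient by its small divisor. Before dividing, we shall move the coefficient by a homotopy inside $D$ to a region where it is exponentially smaller. Condition (4) says exactly that there is room for this.

\begin{proof}
We take $p=0$ and proceed in four steps.

\emph{Step 1: Fourier expansion.} A real linear form $\ell$ on $E$ which is integral on $\Lambda$ can be written $\ell(z,x)=a_\ell(z)+\sigma\cdot x$ with $\sigma=\sigma_\ell\in\Z^r$. The values of $a_\ell$ on the columns of $T$ form the vector ${}^t\tau-{}^t\sigma R$, where $\tau\in\Z^{2m}$ is arbitrary. Put
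\[
\gamma_\ell=\exp\big(2\pi\ii(a_\ell(z)+\sigma\cdot w)\big),\qquad \alpha_\ell=2\pi\ii\,\db a_\ell\in B.
\]
Then $|\gamma_\ell|=e^{-2\pi\sigma\cdot y}$ and $|\alpha_\ell|\asymp\|{}^t\tau-{}^t\sigma R\|$. In particular $\alpha_\ell\ne0$ for $\ell\neq0$.

The smooth $(0,*)$-forms on $U$ are the series $\omega=\sum\gamma_\ell\omega_\ell$, where the $\omega_\ell$ are smooth forms on $D$ with values in $\bigwedge B$, for which all the seminorms
\begin{equation}\label{eq:norms}
\|\omega\|_{Q,N}=\sup_\ell\ \sup_{y\in Q}\ \max_{|\nu|\le N}\ (1+|\ell|)^Ne^{-2\pi\sigma_\ell\cdot y}|\partial^\nu\omega_\ell(y)|
\end{equation}
are finite. Here $Q\subset D$ is compact and $N\ge0$. These seminorms define the $C^\infty$ topology. The operator $\db$ acts on $\omega_\ell$ as $d_\ell=d+\alpha_\ell\wedge$. For $\ell\ne0$, let $\iota_\ell$ be the adjoint of $\alpha_\ell\wedge$ divided by $|\alpha_\ell|^2$. Then
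\begin{equation}\label{eq:iota}
d_\ell\iota_\ell+\iota_\ell d_\ell=\mathrm{id},\qquad\|\iota_\ell\|=|\alpha_\ell|^{-1}.
\end{equation}

The Dolbeault complex is the topological direct sum of the term $\ell=0$ and of the subcomplex $\cA'(D)$ defined by $\omega_0=0$. The cohomology of the first summand is the source of $\Psi^{0,*}$, and it is Hausdorff by de Rham's theorem. In $\cA'(D)$ the exact forms are dense in the closed ones, by \eqref{eq:iota} applied to partial sums. So $\Psi^{0,*}$ is injective, and each of (1), (2), (3) is equivalent to the exactness of $\cA'(D)$.

\emph{Step 2: Assume (4). For every open $D_1\Subset D$ there is an open $D_2$ with $D_1\Subset D_2\Subset D$ such that the closed elements of $\cA'(D_2)$ are exact in $\cA'(D_1)$.}

Choose $\epsilon>0$ such that the closed $4\epsilon$-neighbourhood of $D_1$ lies in $D$. Fix a unit vector $\theta$. We shall construct a compact set $Q\subset D$ containing this neighbourhood, a number $b>\beta(\theta)$, and linear operators $h,g$ from forms defined near $Q$ to forms on $D_1$, with
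\begin{equation}\label{eq:hg}
\phi=dh\phi+hd\phi+g\phi,\qquad dg=gd.
\end{equation}
They will have the following property. For $\sigma$ in a conic neighbourhood of $\theta$, weight all $C^k$ norms by $e^{-2\pi\sigma\cdot y}$ as in \eqref{eq:norms}. Then each weighted norm on $D_1$ of
\begin{equation}\label{eq:bounded}
h\phi\qquad\text{and of}\qquad e^{2\pi b|\sigma|}g\phi
\end{equation}
is bounded by a multiple of some weighted norm of $\phi$ on $Q$, uniformly in $\sigma$.

Say that an operator has \emph{drop} $u$ if each derivative of its value at $y\in D_1$ is bounded, uniformly in $y$, by a multiple of some $C^k$ norm of its argument on $Q\cap\{\theta\le\theta\cdot y-u\}$. Suppose that $|\sigma/|\sigma|-\theta|<\epsilon/\operatorname{diam}Q$. Then $\sigma\cdot(y'-y)\le-(u-\epsilon)|\sigma|$ for all $y'$ in that set. So such an operator gains the factor $e^{-2\pi(u-\epsilon)|\sigma|}$ in the weighted norms.

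Put
\[
S\phi(y)=\phi(y-3\epsilon\theta),\qquad h_1\phi(y)=\int_0^{3\epsilon}(\theta\lrcorner\,\phi)(y-u\theta)\,du .
\]
Then $\mathrm{id}-S=dh_1+h_1d$. The operator $S$ has drop $3\epsilon$, and $h_1$ is uniformly bounded in the weighted norms when $\sigma\cdot\theta\ge0$. If $\beta(\theta)=0$, we take $h=h_1$, $g=S$ and $b=2\epsilon$.

If $\beta(\theta)>0$, choose any finite $b>\beta(\theta)$. Take a grid whose cubes have diameter less than $\epsilon$, and let $P\subset D$ be the union of the cubes meeting $\overline{D_1}-3\epsilon\theta$. Regard the cells $s$ of $P$ as smooth singular chains, by a compatible subdivision. Put $a_0=\min_P\theta-b$ and $a_s=\max_s\theta+\epsilon$. By (4), the pairs $(D_{<a_s},D_{<a_0})$ have no homology. By induction on $\dim s$ we find smooth chains $H(s)$ in $D_{<a_s}$ and $G(s)$ in $D_{<a_0}$, with complex coefficients, such that
\[
s-H(\partial s)=\partial H(s)+G(s).
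\]
Indeed, the left hand side lies in $D_{<a_s}$ and its boundary is $G(\partial s)$, so it is a relative cycle. It also follows that $\partial G=G\partial$. Let $H^*\phi$ and $G^*\phi$ be the cochains obtained by integrating $\phi$ over these chains, and let $Q$ contain all of them. By Lemma~\ref{lem:whitney} and Stokes' formula,
\[
h=h_1+S(h_0+WH^*),\qquad g=SWG^*
\]
satisfy \eqref{eq:hg}. The operator $S(h_0+WH^*)$ has drop $\epsilon$, and $g$ has drop $b+\epsilon$. This gives the bounds for \eqref{eq:bounded}.

Extend $h$ and $g$ to $\bigwedge B$-valued forms, so that $h$ anticommutes and $g$ commutes with $\alpha_\ell\wedge$. If $d_\ell\omega_\ell=0$, then \eqref{eq:iota} and \eqref{eq:hg} give on $D_1$
\[
\omega_\ell=d_\ell\eta_\ell,\qquad \eta_\ell=h\omega_\ell+\iota_\ell\, g\omega_\ell .
\]
After shrinking the cone we have $\|\iota_\ell\|\le Ce^{2\pi b|\sigma_\ell|}$ for $\sigma_\ell$ in it. So $\omega_\ell\mapsto\eta_\ell$ is uniformly bounded in the weighted norms. Finitely many such cones cover $\R^r\setminus\{0\}$, and we assign each $\ell$ with $\sigma_\ell\ne0$ to one of them. For $\sigma_\ell=0$ and $\ell\ne0$ the operators $\iota_\ell$ are uniformly bounded, and we put $\eta_\ell=\iota_\ell\omega_\ell$. Let $D_2$ contain the finitely many sets $Q$. By \eqref{eq:norms}, $\sum\gamma_\ell\eta_\ell$ belongs to $\cA'(D_1)$, and it is a primitive of $\omega$.

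\emph{Step 3: (4) implies that $\cA'(D)$ is exact.} Choose an exhaustion $D_1\Subset D_2\Subset\cdots$ of $D$ whose consecutive terms are as in Step 2. A closed $\omega\in\cA'(D)$ has a primitive $\eta_k\in\cA'(D_{k+1})$ for each $k$. Over $D_k$ we can write $\eta_{k+1}-\eta_k=\db\zeta$, where $\zeta=0$ if the $\eta_k$ are functions. Replace $\eta_{k+1}$ by $\eta_{k+1}-\db(\chi\zeta)$, where $\chi(y)$ is compactly supported in $D_k$ and equals $1$ on $D_{k-1}$. Inductively, $\eta_{k+1}=\eta_k$ over $D_{k-1}$. The limit is a primitive over $D$.

\emph{Step 4: If $\cA'(D)$ is exact, then (4) holds.} Let $\beta(\theta)>0$. Choose a sequence of forms $\ell$ such that $t=2\pi|\sigma_\ell|\to\infty$, $\sigma_\ell/|\sigma_\ell|\to\theta$, $|\ell|=O(t)$ and $-t^{-1}\log|\alpha_\ell|\to\beta(\theta)$. On compact sets, $2\pi\sigma_\ell\cdot y=t\,\theta\cdot y+o(t)$.

Let $c$ be a smooth chain in $D$. Let $\Phi(\omega)$ be the integral over $c$ of the component of $\omega_\ell$ of degree $0$ in $B$. Then $\Phi\circ\db$ is the corresponding integral over $\partial c$. By the open mapping theorem, Lemma~\ref{lem:test} applies with $\p_0=\|\cdot\|_{\operatorname{supp}c,0}$ and with some $\p_2=\|\cdot\|_{Q,N}$ and $M$ independent of $\ell$. We use it for $\omega=\gamma_\ell\phi$, where $\phi$ is a fixed form on $D$:
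\begin{equation}\label{eq:test}
\Big|\int_c\phi\Big|\le e^{t\max_c\theta+o(t)}\,\|\gamma_\ell(d\phi+\alpha_\ell\wedge\phi)\|_{Q,N}+e^{t\max_{\partial c}\theta+o(t)}\,\|\gamma_\ell\phi\|_{Q,N}.
\end{equation}
The last term is absent if $\partial c=0$. Taking for $c$ a point $y$, and $\phi=1$, we get $\beta(\theta)\le\theta\cdot y-\min_Q\theta<\infty$.

Now let $0<b-a<\beta(\theta)$, and suppose that $c$ represents a non-zero class in $H_*(D_{<b},D_{<a};\C)$. By the relative de Rham theorem there are a closed form $\phi_0$ on $D_{<b}$ and a form $\psi$ on $D_{<a}$ with $d\psi=\phi_0$ there and $\int_c\phi_0-\int_{\partial c}\psi=1$. Choose $a'<a$ and $b'<b$ such that $\max_{\partial c}\theta<a'$, $\max_c\theta<b'$ and $b'-a'<\beta(\theta)$. Let $\chi_1,\chi_2$ be cut-off functions equal to $1$ on $\{\theta\le a'\}$ and $\{\theta\le b'\}$, and supported in $\{\theta<a\}$ and $\{\theta<b\}$ respectively. Put $\phi=\chi_2(\phi_0-d(\chi_1\psi))$. Then $\int_c\phi=1$, $\phi=0$ on $D_{<a'}$ and $d\phi=0$ on $D_{<b'}$. The two norms in \eqref{eq:test} are therefore at most $e^{-tb'+o(t)}$ and $e^{-ta'+o(t)}$. The right hand side tends to $0$, a contradiction.

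By the exact sequence of a triple, $H_*(D_{<b},D_{<a};\C)=0$ for all $a<b$. Letting $b\to\infty$ gives (4).
\end{proof}

Since $U\simeq K\times D$, the K\"unneth formula yields the following.

\begin{corollary}\label{cor:inv}
The set $U=\mu^{-1}(D)$ has finite dimensional Dolbeault cohomology if and only if $D$ has finite Betti numbers and $\Lambda$ is $D$-dispersive. In this case
\[
h^{p,q}(U)=\binom np\sum_ib_i(D)\binom m{q-i},
\]
and $U$ satisfies the Hodge decomposition.
\end{corollary}

For convex domains we get the sharp form of \cite[Theorems 3.1 and 3.4]{OT}.

\begin{theorem}\label{thm:convex}
Let $U=\mu^{-1}(D)$ be a convex domain in a Cousin group. Suppose that $\beta$ is finite, and that $\beta(\theta)=0$ whenever $\theta$ is bounded below on $D$. Then the classes of $dz_I\wedge d\overline z_J$, with $I\subset\{1,\dots,n\}$, $J\subset\{1,\dots,m\}$, $|I|=p$, $|J|=q$, form a basis of $H^q(U,\Omega^p)$. If this condition fails, then $H^q(U,\Omega^p)$ is non-Hausdorff, hence infinite dimensional, for all $0\le p\le n$ and $1\le q\le m$.
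\end{theorem}

\begin{proof}
The convex sets $D\cap\{\theta<a\}$ are all non-empty exactly when $\theta$ is unbounded below on $D$. So the condition is $D$-dispersiveness, and the first assertion follows from Theorem~\ref{main}.

Suppose that $H^q(U,\OO)$ is Hausdorff for one $q$ with $1\le q\le m$. For $\ell\ne0$ choose $v_\ell\in\bigwedge^qB$ of norm $1$ and divisible by $\alpha_\ell$. The form $\gamma_\ell v_\ell$ is exact. If $\eta$ is any primitive, the part $\eta'$ of $\eta_\ell$ containing no $dy_j$ satisfies $\alpha_\ell\wedge\eta'=v_\ell$. Hence $|\eta_\ell|\ge|\alpha_\ell|^{-1}$ everywhere. Given $y\in D$, the open mapping theorem provides $C,Q,N$ such that
\[
e^{-2\pi\sigma_\ell\cdot y}|\alpha_\ell|^{-1}\le C\|\gamma_\ell v_\ell\|_{Q,N}\qquad\text{for all }\ell\ne0.
\]
Along a sequence as in Step 4, this gives $\beta(\theta)\le\theta\cdot y-\min_Q\theta$. Thus $\beta(\theta)$ is finite, and it is at most $\theta\cdot y-\inf_D\theta$ for every $y\in D$. So it vanishes if $\inf_D\theta>-\infty$.
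\end{proof}

\begin{remark}
In the group of Remark~\ref{rem:example}, the domain over $\{y_2>y_1^2\}$ has finite dimensional cohomology. The domain over $\{|y_1|<1,\ y_2>0\}$ does not, although the two bases have the same recession cone.
\end{remark}

\section{Dolbeault cohomology of pseudoconvex and of arbitrary domains}\label{sec:arb}

We now drop the invariance assumption. We begin with the connected, locally pseudoconvex open sets, which we call pseudoconvex domains.

\begin{theorem}\label{thm:psc}
Let $U$ be a pseudoconvex domain in a Cousin group $X$. Let $\Lambda_U\subset\Lambda$ be the stabilizer of a connected component of $\tilde U$, so that $U$ embeds in $X_U=V/\Lambda_U$. Then $\OO(U)=\C$ if and only if $X_U$ is a Cousin group and $U$ is convex in $X_U$.

Consequently, $U$ has finite dimensional Dolbeault cohomology if and only if it is a convex domain of the Cousin group $X_U$ satisfying the condition of Theorem~\ref{thm:convex}. In this case $U$ satisfies the Hodge decomposition.
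\end{theorem}

We use the following theorem of Hirschowitz \cite[Theorem 4.1]{Hi}, in the form given in \cite[Theorem 2.1]{GMO}. Let a non-compact domain in a connected complex Lie group admit a continuous plurisubharmonic exhaustion. Then either it is Stein, or it contains a non-trivial orbit of a complex one-parameter subgroup as a relatively compact subset. The foliation formed by such orbits is studied in \cite{GMO}. Here we change the lattice so that its leaves can be divided out.

\begin{proof}
The ``if'' part is \cite[Proposition 2.3]{OT}. The consequence follows from Theorem~\ref{thm:convex}, since a finite dimensional integral domain over $\C$ equals $\C$.

Suppose that $\OO(U)=\C$. Then $X_U$ is a Cousin group, so we may assume that $X=X_U$ and that $\tilde U$ is connected. Let $E'$ be the identity component of the closed group $\{v\in E:\tilde U+v=\tilde U\}$. If $E'+\ii E'=V$, then $\tilde U$ is a pseudoconvex tube domain, hence convex by Bochner's theorem \cite[Theorem 2.5.10]{Ho}. Assume that $E'+\ii E'\ne V$. We shall construct a non-constant holomorphic function on $U$.

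Put $F'=E'\cap\ii E'$ and $V'=V/F'$. The subgroup $(E'+\Lambda)/F'$ of $V'$ is closed, with identity component $E'/F'$. So it is the direct sum of $E'/F'$ and of a discrete subgroup of a complementary real subspace. Let $\Lambda'$ be the sum of this discrete subgroup and of a full lattice of $E'/F'$. Its real span is $E/F'$. Consider
\[
U'=(\tilde U/F')/\Lambda'\subset V'/\Lambda'.
\]
The image of $E'$ is a compact torus $K'$ preserving $U'$. A $K'$-invariant holomorphic function on $U'$ lifts to a $\Lambda$-invariant one on $\tilde U$.

We claim that $U'$ is Stein. The maximum of $\operatorname{dist}(\cdot,E/F')^2$ and $-\log\operatorname{dist}(\cdot,\partial(\tilde U/F'))$ is a continuous plurisubharmonic exhaustion of $U'$. Suppose that a line $x+\C v\subset\tilde U$ has relatively compact image in $U'$. Then $\C v\subset E$, and $x'+\C v\subset\tilde U$ for all $x'$ near $x$. Let $\rho(x')$ be the radius of the largest disc in $\tilde U$ with centre $x'$ and direction $v$. The plurisubharmonic function $-\log\rho$ equals $-\infty$ on an open set, hence on all of $\tilde U$. Therefore $\C v\subset E'$, that is, $v\in F'$, and the image of the line is a point. In particular $U'$ is not compact, and the claim follows from Hirschowitz's theorem.

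By averaging, $U'$ has a smooth $K'$-invariant strictly plurisubharmonic exhaustion $\psi$. Take an orbit on which $\psi$ is minimal. Subtract from $\psi$ a small multiple of an invariant bump function which is maximal exactly on this orbit. Then $\psi$ is minimal only on the orbit. For small $\epsilon$, the set $Y=\{\psi<\min\psi+\epsilon\}$ lies in a tubular neighbourhood of the orbit. A non-zero complex linear form vanishing on $E'$ therefore defines a non-constant $K'$-invariant holomorphic function on $Y$. By \cite[Theorem 5.2.8]{Ho}, this function is a locally uniform limit on $Y$ of functions in $\OO(U')$. Averaging them over $K'$ gives a non-constant invariant function on $U'$, a contradiction.
\end{proof}

When $m=1$, no assumption on $U$ is needed.

\begin{theorem}\label{thm:rankone}
Let $X=\C^n/\Lambda$ be a Cousin group with $\Lambda$ of rank $n+1$, and let $U\subset X$ be any non-empty open set. Then $U$ has finite dimensional Dolbeault cohomology if and only if $U=\mu^{-1}(D)$, where $D$ has finite Betti numbers and $\Lambda$ is $D$-dispersive. In this case $h^{p,q}(U)=\binom np(b_q(D)+b_{q-1}(D))$, and $U$ satisfies the Hodge decomposition.
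\end{theorem}

The proof rests on a topological obstruction which holds for every $m$.

\begin{proposition}\label{prop:half}
Let $U$ be an open subset of a Cousin group, with finite dimensional Dolbeault cohomology. Let $\theta$ be a real linear form on $V$ such that a basis of $\Lambda_0=\Lambda\cap\ker\theta$ is linearly independent over $\C$. Then
\[
H_*(\tilde U_{<b},\tilde U_{<a};\Q)=0\qquad\text{for all real $a$ and all }b\in(a,\infty].
\]
\end{proposition}

As in Laufer's work \cite{La}, we let vector fields act on the finite dimensional cohomology. The valued field in Step 2 is borrowed from Novikov's Morse theory of closed $1$-forms.

\begin{proof}
\emph{Step 1: A twisted de Rham estimate.} View a complex linear form $\xi=\sum\xi_jz_j$ also as a constant $(1,0)$-form, and put $d_\xi=d+\xi\wedge$. We claim that for each continuous seminorm $\p$ on the smooth forms on $U$ there are a continuous seminorm $\p'$ and a number $N$ such that
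\begin{equation}\label{eq:twisted}
\inf\{\p(\eta):d_\xi\eta=\omega\}\le|\xi|^N\p'(\omega)\qquad\text{whenever }|\xi|\ge N\text{ and }d_\xi\omega=0.
\end{equation}

The operators $\partial_j=\partial/\partial z_j$ act on the coefficients of forms and commute with $\db$ and $d_\xi$. Choose a monic polynomial $\Pi$ such that all $\Pi(\partial_j)$ annihilate the Dolbeault cohomology of $U$. Let $\omega$ be $d_\xi$-closed, with all components of holomorphic degree at least $k$. Its component $\omega^k$ of holomorphic degree $k$ is $\db$-closed. So $\Pi(\partial_j)\omega^k=\db\eta_k$ with $\eta_k$ of holomorphic degree $k$. The form $\Pi(\partial_j)\omega-d_\xi\eta_k$ is $d_\xi$-closed and has holomorphic degree at least $k+1$. Since $\db$ has closed range, $\eta_k$ can be chosen with any prescribed seminorm bounded, up to an arbitrarily small error, by a seminorm of $\omega$ independent of $\xi$. We repeat this $n+1$ times, prescribing the seminorms in reverse order. The result is
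\[
\Pi(\partial_j)^{n+1}\omega=d_\xi\eta,
\]
with a bound for $\eta$ as in \eqref{eq:twisted}.

Let $\iota_j$ be the contraction with $\partial/\partial z_j$. Cartan's formula gives $d_\xi\iota_j+\iota_jd_\xi=\partial_j+\xi_j$. Write $\Pi(x)^{n+1}-\Pi(-\xi_j)^{n+1}=(x+\xi_j)\Pi_1(x,\xi_j)$ with a polynomial $\Pi_1$. Then
\[
\Pi(-\xi_j)^{n+1}\omega=d_\xi\big(\eta-\iota_j\Pi_1(\partial_j,\xi_j)\omega\big).
\]
For large $\xi$ some $j$ satisfies $|\Pi(-\xi_j)|\ge1$, and \eqref{eq:twisted} follows.

\emph{Step 2: Vanishing with twisted coefficients.} It suffices to treat finite $b$. Let $\rho:\Lambda_0\to\C^*$ be a character. We consider complex chains modulo the relations $s+\lambda=\rho(\lambda)s$, where $s+\lambda$ is the translate of $s$ by $\lambda\in\Lambda_0$. We show that the resulting homology of $(\tilde U_{<b},\tilde U_{<a})$ vanishes.

Write $\Lambda=\Lambda_0\oplus\Lambda_1$, so that $\theta$ is injective on $\Lambda_1$. On the group ring $\C[\Lambda_1]$ consider the non-archimedean absolute value
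\[
\Big|\sum g_\lambda[\lambda]\Big|=\max\{e^{\theta(\lambda)}:g_\lambda\ne0\},
\]
and extend it to the field of fractions $\Bbbk$. Each non-zero element of $\C[\Lambda_1]$ has a unique dominant monomial. By geometric series, $\C[\Lambda_1]$ is therefore dense in $\Bbbk$.

There are complex linear forms $\xi_t$, $t>0$, such that
\[
\operatorname{Re}\xi_t=t\theta+O(1),\qquad e^{\xi_t(\lambda)}=\rho(\lambda)\quad(\lambda\in\Lambda_0).
\]
Indeed, the complex linear form with real part $t\theta$ is purely imaginary on a basis of $\Lambda_0$. Since this basis is $\C$-independent, a bounded correction gives the required values modulo $2\pi\ii$. Note that $|\xi_t|\asymp t$, because $\theta\ne0$. For $g\in\Bbbk$, let $g(t)\in\C$ be obtained by substituting $e^{\xi_t(\lambda)}$ for $[\lambda]$. Looking at dominant monomials, we see that $g(t)$ is defined for large $t$ and that $|g(t)|\asymp|g|^t$.

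Take real coordinates in which $\Lambda=\Z^{n+m}\times\{0\}$, and use dyadic grids. Let $P\subset\tilde U$ be a $\Lambda$-invariant union of cubes, finite modulo $\Lambda$. Its twisted cellular chains form a finitely generated free $\C[\Lambda_1]$-module $C_*$. A basis consists of representatives $s$ of the cells modulo $\Lambda$. On $C_*\otimes\Bbbk$ put
\[
\Big\|\sum g_ss\Big\|=\max_s|g_s|\,e^{\max_s\theta}.
\]
An element of $C_*$ has norm less than $e^a$ exactly when it is represented by a chain in $\tilde U_{<a}$.

A given homology class of degree $q$ is represented by such a cellular chain $c$, with $\|c\|<e^{b-\epsilon}$ and $\|\partial c\|<e^{a-\epsilon}$ for some $\epsilon>0$. For a form $\omega$ on $U$ put $\Phi(\omega)=\int_ce^{\xi_t}\omega$. This is compatible with the relations, and $\Phi(d_{\xi_t}\omega)=\int_{\partial c}e^{\xi_t}\omega$. Let $\p_0$ be the supremum norm on the image of $c$ in $U$. By \eqref{eq:twisted} and Lemma~\ref{lem:test}, there are a compact set $Q\subset U$ and $N$ such that for large $t$
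\begin{equation}\label{eq:test2}
|\Phi(\omega)|\le t^N\big(\|c\|^t\,\|d_{\xi_t}\omega\|_{C^N(Q)}+\|\partial c\|^t\,\|\omega\|_{C^N(Q)}\big).
\end{equation}
We may assume that $Q$ contains the image of $c$. By a cut-off, \eqref{eq:test2} holds for forms defined only near $Q$. Refine the grid and enlarge $P$, so that $\tilde Q$ lies in the interior of $P$ and $\theta$ varies by at most $\epsilon$ on each cube. This does not change $\|c\|$ or $\|\partial c\|$.

Let $f$ be a $\Bbbk$-linear form on $C_q\otimes\Bbbk$. The cochain $f_t(s)=f(s)(t)$ satisfies $f_t(s+\lambda)=e^{\xi_t(\lambda)}f_t(s)$ for all $\lambda\in\Lambda$. So $\omega=e^{-\xi_t}Wf_t$ is $\Lambda$-invariant. By Lemma~\ref{lem:whitney} we have $\Phi(\omega)=f(c)(t)$ and
\[
\|\omega\|_{C^N(Q)}\le Ct^N(e^\epsilon\|f\|)^t,\qquad\|d_{\xi_t}\omega\|_{C^N(Q)}\le Ct^N(e^\epsilon\|f\circ\partial\|)^t,
\]
where $\|f\|=\max_s|f(s)|/\|s\|$. Take $t$-th roots in \eqref{eq:test2} and let $t\to\infty$. For some $a'<a$ and $b'<b$ independent of $f$, we obtain
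\begin{equation}\label{eq:dual}
|f(c)|\le\max\big(e^{b'}\|f\circ\partial\|,\ e^{a'}\|f\|\big).
\end{equation}

Let $(v_i)$ be the list consisting of the vectors $\partial s$, for basic $(q+1)$-cells $s$, and of the basic $q$-cells $s$. Give them the weights $k_i=e^{b'}/\|s\|$ and $k_i=e^{a'}/\|s\|$ respectively. Then \eqref{eq:dual} reads $|f(c)|\le\max_ik_i|f(v_i)|$. Extract a basis $(v_j)_{j\in J}$ of $C_q\otimes\Bbbk$ maximizing $|\det(v_j)|\prod_{j\in J} k_j$, and let $(f_j)$ be the dual basis. Cramer's rule gives $k_i|f_j(v_i)|\le k_j$ for all $i$, whence $|f_j(c)|\le k_j$. Thus $c=\sum f_j(c)v_j$ has the form
\[
c=\partial u+c',\qquad\|u\|\le e^{b'},\quad\|c'\|\le e^{a'}.
\]
By density we may replace $u$ by an element of $C_{q+1}$ with $\|u\|<e^b$ and $\|c-\partial u\|<e^a$. So the class of $c$ is zero.

\emph{Step 3: Removing the twist.} This is a standard Noetherian induction. The rational singular chains of $(\tilde U_{<b},\tilde U_{<a})$ form a complex $L$ of free modules over $A=\Q[\Lambda_0]$. Suppose that $L$ is not exact, and let $\mathfrak a$ be maximal among the ideals for which $L/\mathfrak aL$ is not exact. The module $A/\mathfrak a$ has a finite filtration with quotients $A/\mathfrak q$, where the $\mathfrak q\supset\mathfrak a$ are prime. Hence $\mathfrak a$ is prime. By maximality, multiplication by any $g\notin\mathfrak a$ is bijective on the homology of $L/\mathfrak aL$. So $L\otimes\operatorname{Frac}(A/\mathfrak a)$ is not exact. This finitely generated field embeds in $\C$. The embedding gives a character $\rho$ which contradicts Step 2.
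\end{proof}

We now recover $\tilde U$ from its sections by half-spaces. The argument is an instance of Fourier-Sato inversion, cf. \cite[Section 3.7]{KS}.

\begin{proof}[Proof of Theorem~\ref{thm:rankone}]
By Corollary~\ref{cor:inv}, it suffices to show that finite dimensionality forces $\tilde U$ to be $E$-invariant. Let $x_0\notin\tilde U$ and $v\in E\setminus\{0\}$. Let $\Gamma$ be the affine space of real linear forms $\theta$ on $V$ with $\theta(v)=1$.

For $\theta\in\Gamma$, the real span of $\Lambda\cap\ker\theta$ defines a proper closed subtorus of $K$. The only complex line in $E$ has dense image in $K$, so this span contains no complex line. Thus Proposition~\ref{prop:half} applies. By Poincar\'e duality, $\tilde U\cap\{\theta\ge a\}$ has no compactly supported sheaf cohomology with rational coefficients, for any $a$. Put
\[
Z=\{(x,\theta)\in\tilde U\times\Gamma:\theta(x-x_0)\ge0\}.
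\]
The Leray spectral sequence with compact supports of $Z\to\Gamma$ gives $H_c^*(Z)=0$.

Now project $Z$ to $\tilde U$. Over the closed subset $J=\tilde U\cap(x_0+\R_{\ge0}v)$, the fibre is $\Gamma$. Every other fibre is empty or a closed half-space, and so has no compactly supported cohomology. Hence $H^*_c(J\times\Gamma)=H_c^*(Z)=0$. Since $x_0\notin\tilde U$, the set $J$ is a union of open intervals, so it must be empty. Thus $x_0+v\notin\tilde U$, and the complement of $\tilde U$ is $E$-invariant.
\end{proof}

\begin{remark}
The Cousin group attached to an Oeljeklaus-Toma manifold of type $(s,1)$ has $m=1$ and a strongly dispersive lattice \cite[Section 4]{OT}. Its open subsets with finite dimensional Dolbeault cohomology are therefore exactly the sets $\mu^{-1}(D)$, with $D\subset\R^s$ having finite Betti numbers.
\end{remark}

\section{Dolbeault cohomology of domains in general Cousin groups}\label{sec:general}

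Call $\Lambda$ \emph{general} if each of its subgroups of rank $n$ spans $V$ over $\C$, and each subgroup of larger rank defines a Cousin group and is strongly dispersive.

Almost every $(n+m)$-tuple in $V$ generates a general lattice. Indeed, there are countably many subgroups to consider, and a basis of each one depends linearly and surjectively on the tuple. The condition in rank $n$ clearly holds almost everywhere. For a basis of length $n+k$, the matrix $R$ is an affine coordinate of the point $E\cap\ii E$ in the Grassmannian of $2k$-planes of $E=\R^{n+k}$. The map from bases to this Grassmannian is $GL_{n+k}(\R)$-equivariant, hence a submersion. Finally, almost every $R$ satisfies $\delta(\sigma)\ge C|\sigma|^{-n}$, by the Borel-Cantelli lemma.

Below, $X$ carries a translation invariant metric. An open set with real analytic boundary is understood to lie locally on one side of a smooth real analytic hypersurface.

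\begin{theorem}\label{thm:analytic}
Let $\Lambda$ be general, and let $U\Subset X$ be an open set with real analytic boundary. The following are equivalent:
\begin{enumerate}
\item $U$ has finite dimensional Dolbeault cohomology;
\item at each point of $\partial U$, at most $n-2$ principal curvatures are non-zero;
\item each component of $\partial U$ is invariant under a subtorus of $K$ of dimension at least $n+1$.
\end{enumerate}
\end{theorem}

We use a theorem of Chern and Lashof \cite{CL}, see also \cite{Fe}. Let $\nu$ be the Gauss map of a complete Euclidean hypersurface. On the open set where $\ker d\nu$ has minimal dimension, this distribution is integrable, and its leaves are complete affine subspaces.

\begin{proof}
Let $M$ be a component of $\partial U$, with inner unit normal $\nu$. Let $M_0$ be the open set where $E_x=\ker d\nu_x$ has its minimal dimension $k$. For $x\in M_0$, the image of $x+E_x$ lies in the compact set $M$. So the closure of the image of $E_x$ in $X$ is a subtorus $K_x\subset K$. As $\nu$ is constant on $x+K_x$, the Lie algebra of $K_x$ is $E_x$. There are countably many subtori, so $E_x$ is a fixed space $E'$ on a component of $M_0$. By analyticity $\nu\perp E'$ on all of $M$. Thus $M$ is invariant under the $k$-dimensional torus with Lie algebra $E'$. Since $d\nu$ has maximal rank $2n-1-k$, (2) implies (3).

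Assume (3). Let $K'$ be a subtorus of dimension greater than $n$ preserving $M$, with lattice $\Lambda'$, and let $\pi:X\to X/K'$ be the projection. The inverse images of small balls are convex domains in $V/\Lambda'$. By Theorem~\ref{thm:convex}, the sheaves $R^q\pi_*\OO$ are constant of finite rank. Both $X/K'$ and $(X\setminus M)/K'$ have finite Betti numbers. By the Leray spectral sequence, $H^*(X,\OO)$ and $H^*(X\setminus M,\OO)$ are finite dimensional. Hence so is the cohomology $H^*_M(X,\OO)$ with supports in $M$. Summing over the components of $\partial U$, we see that $H^*(X\setminus\partial U,\OO)$ is finite dimensional. It contains $H^*(U,\OO)$ as a direct summand, which gives (1).

Finally assume (1), and suppose that $k\le n$ for some $M$. On $M_0$, the map $\nu$ is a submersion into the unit sphere of $E'^\perp$. So we can choose $x\in M_0$ such that $\theta=\langle\nu(x),\cdot\rangle$ satisfies $\Lambda\cap\ker\theta=\Lambda\cap E'$. This group has rank $k\le n$, so Proposition~\ref{prop:half} applies to $\theta$. Translate $x$ to the origin. By the Morse lemma there are coordinates $(u_+,u_-,\theta)$ near $0$ in $E'^\perp$ such that, near $E'$,
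\[
\tilde U=E'\times\{\theta>|u_+|^2-|u_-|^2\}.
\]
For small $\epsilon>0$, the disc
\[
\{0\}\times\{u_+=0,\ |u_-|^2\le2\epsilon,\ \theta=\epsilon/2-|u_-|^2\}
\]
is a relative cycle of $(\tilde U_{<\epsilon},\tilde U_{<-\epsilon})$. The set $E'\times\{u_-=0,\ |u_+|^2<\theta<\epsilon\}$ is a closed cooriented submanifold of $\tilde U_{<\epsilon}$, disjoint from $\tilde U_{<-\epsilon}$. It meets the disc transversally in one point. So the class of the disc is non-zero, contradicting Proposition~\ref{prop:half}. Hence (2) holds.
\end{proof}

For $m\ge2$, thin tubes around subtori of dimension $n+1$ thus have finite dimensional cohomology without being $K$-invariant. Combining several subtori, we show that the Hodge decomposition in Theorems~\ref{thm:psc} and~\ref{thm:rankone} does not extend to all domains.

\begin{theorem}\label{thm:counter}
Let $\Lambda$ be general, with $m\ge2$ and $n\ge4$. There is a domain $U\Subset X$ with finite dimensional Dolbeault cohomology such that
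\[
\sum_lb_l(U)=7\cdot2^n,\qquad\sum_{p,q}h^{p,q}(U)\ge8\cdot2^n.
\]
In particular, $U$ does not satisfy the Hodge decomposition.
\end{theorem}

\begin{proof}
Let $\Lambda'\subset\Lambda$ be a direct summand of rank $n+2$. As a real Lie group, $X'=V/\Lambda'$ is $K'\times\R^{n-2}$, where $K'=(\R/\Z)^{n+2}$ has coordinates $u_1,\dots,u_{n+2}$. After rescaling the second factor, the covering $X'\to X$ is injective on $K'\times(-3,3)^{n-2}$. Put
\begin{align*}
U_-&=K'\times(-2,-1)\times(0,3)\times(0,1)^{n-4},\\
U_+&=K'\times(1,2)\times(0,3)\times(0,1)^{n-4},\\
U_i&=\{u_i\ne0\}\times(-2,2)\times(i-1,i)\times(0,1)^{n-4},\qquad i=1,2,3,
\end{align*}
and let $U$ be the union of these five sets. Let $\Lambda_i$ be the lattice of the subtorus $\{u_i=0\}$. The sets $U_\pm$ are convex in $X'$. The sets $U_i$ and $U_i\cap U_\pm$ lift isomorphically to convex domains of $X_i=V/\Lambda_i$.

Let $H$ denote either the total de Rham or the total Dolbeault cohomology. In both cases $H(U_\pm)=H(X')$ is an exterior algebra on $n+2$ generators. Likewise $H(U_i)=H(U_i\cap U_\pm)=H(X_i)$ is an exterior algebra on $n+1$ generators. For Dolbeault cohomology this follows from Theorem~\ref{thm:convex}. All generators are constant $1$-forms. So the pull-back $\pi_i:H(X')\to H(X_i)$ is surjective, and its kernel is generated by one element $e_i$ of degree $1$. If $e_1,e_2,e_3$ span a space of dimension $k$, then $\bigcap_i\ker\pi_i$ has dimension $2^{n+2-k}$.

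Consider the Mayer-Vietoris sequence of $U_-\sqcup U_+$ and $U_1\sqcup U_2\sqcup U_3$. It shows that $\dim H(U)$ is the sum of the dimensions of the kernel and of the cokernel of
\[
H(X')^2\oplus\bigoplus_iH(X_i)\longrightarrow\bigoplus_iH(X_i)^2,\qquad(x_-,x_+,(x_i))\longmapsto(\pi_ix_--x_i,\ \pi_ix_+-x_i)_i.
\]
The source has dimension $14\cdot2^n$, the target $12\cdot2^n$, and the kernel $2^{n+2}+2^{n+2-k}$. Therefore
\[
\dim H(U)=6\cdot2^n+2^{n+3-k}.
\]
In de Rham cohomology $e_i=[du_i]$, so $k=3$. In Dolbeault cohomology $\pi_i$ is bijective in bidegree $(1,0)$. So the $e_i$ lie in the two-dimensional space $H^1(X',\OO)$, and $k\le2$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AK} Y. Abe, K. Kopfermann, \emph{Toroidal groups}, Lecture Notes in Math. 1759, Springer, 2001.

\bibitem{CL} S. S. Chern, R. K. Lashof, \emph{On the total curvature of immersed manifolds}, Amer. J. Math. 79 (1957), 306--318.

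\bibitem{Fe} D. Ferus, \emph{On the completeness of nullity foliations}, Michigan Math. J. 18 (1971), 61--64.

\bibitem{FRR} A. Fino, S. Rollenske, J. Ruppenthal, \emph{Dolbeault cohomology of complex nilmanifolds foliated in toroidal groups}, arXiv:1808.08090.

\bibitem{GMO} B. Gilligan, C. Miebach, K. Oeljeklaus, \emph{Pseudoconvex domains spread over complex homogeneous manifolds}, arXiv:1204.1163.

\bibitem{Hi} A. Hirschowitz, \emph{Le probl\`eme de L\'evi pour les espaces homog\`enes}, Bull. Soc. Math. France 103 (1975), 191--201.

\bibitem{Ho} L. H\"ormander, \emph{An introduction to complex analysis in several variables}, 3rd ed., North-Holland, 1990.

\bibitem{KS} M. Kashiwara, P. Schapira, \emph{Sheaves on manifolds}, Springer, 1990.

\bibitem{Ka} H. Kazama, \emph{$\db$ cohomology of $(H,C)$-groups}, Publ. Res. Inst. Math. Sci. 20 (1984), 297--317.

\bibitem{La} H. B. Laufer, \emph{On the infinite dimensionality of the Dolbeault cohomology groups}, Proc. Amer. Math. Soc. 52 (1975), 293--296.

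\bibitem{LNV} D. Le Peutrec, F. Nier, C. Viterbo, \emph{Bar codes of persistent cohomology and Arrhenius law for $p$-forms}, arXiv:2002.06949.

\bibitem{OS} L. Ornea, M. Stanciu, \emph{Dolbeault cohomology of Endo-Pajitnov manifolds}, arXiv:2606.29408.

\bibitem{OT} A. Otiman, M. Toma, \emph{Hodge decomposition for Cousin groups and for Oeljeklaus-Toma manifolds}, Ann. Sc. Norm. Super. Pisa Cl. Sci. (5) 22 (2021), 485--503.

\bibitem{Tr} F. Treves, \emph{Study of a model in the theory of complexes of pseudodifferential operators}, Ann. of Math. 104 (1976), 269--324.

\bibitem{v82} C. Vogt, \emph{Line bundles on toroidal groups}, J. Reine Angew. Math. 335 (1982), 197--215.

\bibitem{v83} C. Vogt, \emph{Two remarks concerning toroidal groups}, Manuscripta Math. 41 (1983), 217--232.

\bibitem{Wu} X. Wu, \emph{Bott--Chern and Aeppli cohomology of toroidal groups}, arXiv:2611.11184.

\end{thebibliography}

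\end{document}
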